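\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate,tikz}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\M}{\mathsf M}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{cor}[de]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[de]{Remark}

\title{The spectral gap of a seashell is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
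It is shown that, in every dimension $d\geq4$, no algorithm can decide whether a smooth obstacle has an essential spectral gap, whether it is nontrapping, or (for odd $d$) whether the local energy of waves outside it decays exponentially. This holds for obstacles which are diffeomorphic to a ball and are given exactly, by a finite formula with rational coefficients. In three dimensions the same construction shows that uniform stabilization of the damped wave equation in a bounded cavity is undecidable.
\end{abstract}

\maketitle

\section{Introduction}
Ben-Artzi, Marletta and R\"osler \cite{BMR} constructed a single algorithm which converges to the resonances of every planar obstacle with $\mathcal C^2$ boundary. A principal reason for computing resonances is to learn how quickly sound dies away, and that depends on all frequencies at once. One is thus led to ask:
\begin{quote}\emph{Given an exact description of a smooth obstacle, can one decide whether it has a spectral gap, and whether the waves outside it decay exponentially?}
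\end{quote}
We prove that in dimensions $d\geq4$ one cannot. Every computer program can be turned into an explicit obstacle which has these properties precisely when the program halts. The operator is always the Euclidean Dirichlet Laplacian and the input is a finite string, so the obstruction has nothing to do with rough boundaries or incomplete information.

\subsection{Resonances, rays and decay}
Let $U\subset\R^d$ be bounded and open, with $\mathcal C^\infty$ boundary and connected exterior $\cO=\R^d\setminus\overline U$. Let $H$ be the Dirichlet Laplacian on $\cO$ and $R(k)=(H-k^2)^{-1}$ for $\im k>0$. A \emph{cutoff} is a function $\chi\in\mathcal C_c^\infty(\R^d;[0,1])$ equal to $1$ on an open ball containing $\overline U$. The family $\chi R(k)\chi$ continues meromorphically to $\re k>0$, and its poles are resonances \cite{DZ}.

A \emph{ray} is the projection to $\overline\cO$ of a generalized bicharacteristic of the wave operator \cite{MS}, \cite[Sec.~24.3]{Ho}. Apart from transversal reflections, the velocity of a ray is differentiable, and its derivative is zero except at gliding points, where it is a bounded positive multiple of the normal. Thus a ray is a Lipschitz curve $\gamma$, with one-sided derivatives of length one, such that
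\begin{equation}\label{eq:ray}
\ddot\gamma=\nu(\gamma)\,\omega .
\end{equation}
Here $\nu$ is the unit normal pointing into $\cO$, and $\omega\geq0$ is a locally finite measure carried by $\gamma^{-1}(\partial\cO)$.

\begin{de}\label{def:prop}
We consider the following properties of $U$.
\begin{enumerate}
\item[(N)] \emph{Nontrapping.} No ray $\gamma:\R\to\overline\cO$ is bounded.
\item[(G)] \emph{Essential spectral gap.} There are $\alpha,k_0>0$ such that, for each cutoff, $\chi R(k)\chi$ is holomorphic and polynomially bounded in $\{\re k\geq k_0,\ |\im k|\leq\alpha\}$.
\item[(R)] \emph{Nontrapping resolvent estimate.} For each cutoff, $\|\chi R(k)\chi\|=O(k^{-1})$ as $k\to+\infty$.
\item[(D)] \emph{Exponential decay.} For each ball $B$ there are $C,\kappa>0$ and $s\geq0$ such that all solutions of $(\partial_t^2+H)w=0$ with Cauchy data in $\mathcal C_c^\infty(B\cap\cO)$ satisfy, for $t\geq0$,
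\[
\|\nabla_{t,x}w(t)\|_{L^2(B\cap\cO)}\leq Ce^{-\kappa t}\big(\|w(0)\|_{H^{s+1}}+\|\partial_tw(0)\|_{H^s}\big).
\]
\end{enumerate}
\end{de}
By compactness of the set of generalized bicharacteristics, (N) is equivalent to the usual condition that rays leave each ball in a uniformly bounded time. The theorem of Melrose and Sj\"ostrand \cite{MS}, together with the work of Lax and Phillips \cite{LP} and Vainberg \cite{Vai} (see also \cite[Sec.~4.6]{DZ}), gives
\begin{equation}\label{eq:classical}
\text{(N)}\ \Longrightarrow\ \text{(G), (R) and, for odd $d$, (D) with $s=0$.}
\end{equation}
Properties (G) and (D) also hold for many trapping obstacles \cite{Ik,Vac}.

\subsection{Setting of the problem and main results}
The \emph{Solvability Complexity Index} (SCI) framework \cite{Ha,BCHNS} describes a computational problem by four ingredients. Ours are as follows.

\emph{(i) The primary set.} Let $\varphi(t)=e^{-1/t}$ for $t>0$ and $\varphi(t)=0$ for $t\leq0$. A \emph{formula} is an expression
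\[
P(x)=p_0\big(x,\varphi(p_1(x)),\dots,\varphi(p_n(x))\big),
\]
where the $p_i$ are polynomials with rational coefficients. It is \emph{admissible} if $\nabla P\neq0$ on $\{P=0\}$ and $\{P\leq0\}$ is diffeomorphic to a closed ball. The primary set consists of the admissible formulas on $\R^d$, each of which defines an obstacle $U=\{P<0\}$.

\emph{(ii) The evaluation set.} An algorithm may read the entire formula. As this is a finite string, an algorithm means a Turing machine.

\emph{(iii) The metric space} is $\{\text{yes},\text{no}\}$. A problem then lies in the class $\Delta_1$, of problems solvable with error control, exactly when it is decidable.

\emph{(iv) The problem function} records whether $U$ has a given property from Definition \ref{def:prop}.

\begin{theorem}\label{th:main}
Let $d\geq4$. There is an algorithm which assigns to each program $e$ an admissible formula $P_e$ on $\R^d$, such that $U_e=\{P_e<0\}$ has the following properties.
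\begin{enumerate}[(a)]
\item If $e$ halts, then \textup{(N)}, \textup{(G)} and \textup{(R)} hold. For odd $d$, so does \textup{(D)} with $s=0$.
\item If $e$ does not halt, then \textup{(N)}, \textup{(G)}, \textup{(R)} and \textup{(D)} all fail, although there is no periodic ray. Moreover, for every cutoff,
\begin{equation}\label{eq:superlog}
\limsup_{k\to+\infty}\frac{k}{\log k}\,\|\chi R(k)\chi\|=\infty .
\end{equation}
\end{enumerate}
In particular \textup{(N)}, \textup{(G)}, \textup{(R)} and, for odd $d$, \textup{(D)} are undecidable.
\end{theorem}

The constant in (R) enters error estimates for numerical solutions of the Helmholtz equation \cite{GSW}. Put $c(U)=\inf_\chi\limsup_{k\to+\infty}k\|\chi R(k)\chi\|$, the infimum being over all cutoffs.

\begin{cor}\label{cor:bound}
Let $d\geq4$. There is no computable $b:\N\to\N$ such that $c(U)\leq b(n)$ for all nontrapping obstacles given by admissible formulas of length $n$.
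\end{cor}

If absorption is allowed, three dimensions suffice.

\begin{theorem}\label{th:damped}
There is an algorithm which assigns to each program $e$ formulas $\tilde P_e$ and $a_e\geq0$ on $\R^3$, where $D_e=\{\tilde P_e>0\}$ is a bounded connected smooth domain, such that the energy of solutions of
\begin{equation}\label{eq:damped}
(\partial_t^2-\Delta+a_e\partial_t)w=0\ \text{ in }D_e,\qquad w=0\ \text{ on }\partial D_e,
\end{equation}
decays uniformly exponentially if and only if $e$ halts. The geometric control condition likewise holds if and only if $e$ halts.
\end{theorem}

\begin{remark}[Unprovability]
Let $e$ search for a contradiction in ZFC. If ZFC is consistent, then $U_e$ has no essential spectral gap, and by G\"odel's second theorem ZFC cannot prove this.
\end{remark}

\begin{remark}[What is not proved]
As is customary, (G) includes a polynomial bound. We do not show that in case (b) the resonances themselves approach the real axis. We also leave open whether Theorem \ref{th:main} holds for $d=2,3$.
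\end{remark}

The proof starts from a system of mirrors in $\R^3$ which runs a Turing machine on a two-parameter family of rays. The difficulty is that an obstacle containing these mirrors has many other rays, and none of them may be trapped. We remove them in two ways. First, we use a fourth coordinate $z$ and slope the walls everywhere except on the mirrors, so that any other reflection pushes a ray irreversibly in the $z$-direction. Second, some mirrors have zero width and lie on focal lines, so that a ray which stays on the mirrors must compute without error. Finally, the head of our machine has speed zero. This makes the trapped rays so weakly unstable that no gap can exist.

\subsection{Discussion}
Algorithms for resonances in the SCI framework are given in \cite{BMR,BMR2,RS}. Impossibility results for spectral gaps in that framework, such as those of \cite{CH}, rest on the fact that an algorithm sees only a finite part of an infinite input. For finite inputs, the landmark result is the undecidability of the spectral gap of quantum spin systems in the thermodynamic limit, due to Cubitt, P\'erez-Garc\'ia and Wolf \cite{CPW}. Theorem \ref{th:main} is a counterpart for a single classical wave and a compact obstacle.

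The simulation of Turing machines by plane and parabolic mirrors goes back to Moore \cite{Mo}; see also Reif, Tygar and Yoshida \cite{RTY} on ray tracing, and the planar billiards of Miranda and Ramos \cite{MR}. These works concern the fate of one prescribed ray. They do not control the remaining rays, which is what the properties in Definition \ref{def:prop} require. The appropriate undecidable problem here is Hooper's immortality problem \cite{Hoo}, which was applied to piecewise affine maps in \cite{BBKPT}. We use its reversible form, due to Kari and Ollinger \cite{KO}.

Obstacles whose normal has a sign in one direction appear in the multiplier estimates of \cite{CSGS}. Our lower bound for the resolvent combines Ralston's Gaussian beams \cite{Ra} with Kato smoothing, following Bony, Burq and Ramond \cite{BBR}. The link between $c(U)$ and the length of the longest ray is the subject of \cite{GSW}.

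\medskip
\paragraph{\emph{Organization of the paper}}
Section \ref{sec:machine} turns a program into a piecewise affine map, and Section \ref{sec:mirrors} realizes this map by mirrors. The obstacle is built in Section \ref{sec:obstacle}. Section \ref{sec:waves} passes from rays to waves, and Section \ref{sec:proofs} completes the proofs.

\section{Reversible machines and affine maps}\label{sec:machine}
A Turing machine has finitely many states $q\in\{0,1,2,\dots\}$ and an alphabet $\Sigma=\{0,\dots,b-1\}$, $b\geq2$. We use the moving tape model. A \emph{configuration} is a triple $(q,u,v)$, where $u,v\in\Sigma^\N$ are arbitrary infinite words: $u$ lists the cells to the left of the head, and $v$ lists the remaining cells. The machine consists of finitely many rules of the forms
\begin{equation}\label{eq:rules}
\begin{gathered}
(q,u,av)\mapsto(q',u,a'v),\qquad (q,u,av)\mapsto(q',au,v),\\
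(q,au,v)\mapsto(q',u,av),
\end{gathered}
\end{equation}
with $a,a'\in\Sigma$. These displace the head by $\delta=0,1,-1$, respectively. The machine is \emph{reversible} if different rules have disjoint domains and disjoint ranges. It then defines a homeomorphism between two clopen subsets of the compact space of configurations. It is \emph{mortal} if no configuration has an infinite forward orbit.

\begin{theorem}[Kari and Ollinger {\cite[Th.~7 and the subsequent remarks]{KO}}]\label{th:KO}
From a program $e$ one can compute a reversible machine $\M_e$ which has no periodic configuration, and which is mortal if and only if $e$ halts.
\end{theorem}

We use the standard Cantor coding \cite{Mo}. Put $\beta=2b-1$ and $\iota_a(y)=(2a+y)/\beta$. The intervals $\iota_a([0,1])$, $a\in\Sigma$, are disjoint subsets of $[0,1]$. In the $j$th rule, replace the tails $u,v$ by arbitrary numbers in $[0,1]$, replace the prefixing of a letter $a$ by $\iota_a$, and identify $(q,y_1,y_2)$ with $(2q+y_1,y_2)\in\R^2$. We obtain an affine bijection between closed rational rectangles,
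\begin{equation}\label{eq:affine}
f_j:R_j\to R_j',\qquad Df_j=\diag(\beta^{-\delta_j},\beta^{\delta_j}),\qquad j=1,\dots,N.
\end{equation}
An \emph{orbit} is a sequence of points with $y^{(n)}\in R_{j_n}$ and $y^{(n+1)}=f_{j_n}(y^{(n)})$.

The coding $u\mapsto\sum_{n\geq0}2u_n\beta^{-n-1}$ turns runs of $\M_e$ into orbits. Conversely, define $\pi:[0,1]\to\Sigma^\N$ recursively by $\pi(\iota_a(y))=a\,\pi(y)$, with $\pi(y)=000\dots$ when $y$ lies in none of the intervals. Then $(2q+y_1,y_2)\mapsto(q,\pi(y_1),\pi(y_2))$ maps $R_j$ and $R_j'$ into the domain and range of rule $j$, and turns orbits into runs with the same rules. In particular the $R_j$ are pairwise disjoint, and so are the $R_j'$.

The last assertion of the next lemma is known (cf.\ \cite{Je}); we include a short proof.

\begin{lemma}\label{lem:speed}
There is no periodic orbit. A bi-infinite orbit exists if and only if $e$ does not halt. Along any such orbit, $\sup_m|\delta_{j_{m+1}}+\dots+\delta_{j_{m+n}}|=o(n)$.
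\end{lemma}
\begin{proof}
Every limit point of an infinite forward run has a bi-infinite run, so the first two claims follow from Theorem \ref{th:KO}. The configurations with bi-infinite runs form a compact set on which $\M_e$ is a homeomorphism and $\delta$ is continuous. The Birkhoff averages of $\delta$ tend to zero uniformly provided that $\delta$ has mean zero for every ergodic measure.

Suppose that some mean is positive; the negative case is symmetric. Let $h_n$ be the position of the head after $n$ steps. Almost surely $h_n\to\pm\infty$ as $n\to\pm\infty$. Hence there are $L$ and a set $E$ of positive measure on which $h_n>-L$ for $n\geq0$ and $h_n<L$ for $n\leq0$, and on which the state $q$ and the word $w$ in the cells $-L,\dots,L$ are constant. By Poincar\'e recurrence, some configuration in $E$ returns to $E$ at a time $n$ with $h_n>0$. These $n$ steps involve only the cells $-L,\dots,h_n+L$. They change the content of these cells from $wx$ to $yw$, where $x,y$ are words of length $h_n$. The configuration with state $q$, tape $\dots yywxx\dots$ and head at the centre of $w$ is therefore periodic, a contradiction.
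\end{proof}

\section{The system of mirrors}\label{sec:mirrors}
In this section we work in $\R^3$. \emph{The axis} is the $x_3$-axis.

\subsection{Cat's eyes}
Let $c,c'\in\R^2$ differ exactly in the coordinate $i\in\{1,2\}$, and let $\sigma=\pm1$ and $\mu,h>0$. Put
\[
x_*=\frac{\mu c_i+c_i'}{1+\mu},\qquad r=|c_i-x_*|,\qquad X=x_i-x_*,\qquad Y=\sigma x_3-h .
\]
The \emph{eye} from $c$ to $c'$ consists of the zero sets of
\begin{equation}\label{eq:eye}
Q^-=r-\frac{X^2}{4r}-Y,\qquad Q^0=Y,\qquad Q^+=\mu r-\frac{X^2}{4\mu r}-Y .
\end{equation}
The two parabolic cylinders have the common focal line $X=Y=0$.

Consider a ray with direction $\sigma e_3$ lying over a point $c+y$, with $y\in\R^2$ small. It meets $\{Q^-=0\}$ at a point $(X,Y)$ with $Y$ close to $3r/4$ and is reflected to the focal line. There $\{Q^0=0\}$ reflects it to the point $(-\mu X,\mu Y)$ of $\{Q^+=0\}$, which it leaves with direction $-\sigma e_3$ (Figure \ref{fig:eye}). It now lies over $c'+y'$, where $y'$ is $y$ with its $i$th coordinate multiplied by $-\mu$. Each function in \eqref{eq:eye} is positive on the two segments adjacent to the corresponding reflection point, except at that point.

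We also need a converse. The three surfaces are invariant in the direction $e_{3-i}$, so the projection of any reflected ray to the $(X,Y)$-plane obeys the planar law of reflection. The focal property of the parabola therefore gives:
\begin{enumerate}
\item[(F)] If a ray is reflected transversally by the three surfaces in turn, and the second reflection takes place on the focal line, then its incoming and outgoing directions are orthogonal to $e_i$.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.6,>=stealth]
\draw[very thick,domain=-1.25:-0.75] plot (\x,{1-\x*\x/4});
\draw[very thick,domain=1.2:2] plot (\x,{1.6-\x*\x/6.4});
\draw[dotted] (-0.4,0)--(0.4,0);
\draw[->] (-1.2,-0.5)--(-1.2,0.64)--(0,0)--(1.92,1.024)--(1.92,-0.5);
\draw[->] (-0.8,-0.5)--(-0.8,0.84)--(0,0)--(1.28,1.344)--(1.28,-0.5);
\fill (0,0) circle (0.03);
\node at (-1.35,1.02) {$Q^-=0$};
\node at (2.05,1.45) {$Q^+=0$};
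\node at (0,-0.25) {$Q^0=0$};
\end{tikzpicture}
\caption{An eye in the $(X,Y)$-plane. Only the focal line of the plane $Q^0=0$ will count as a mirror.}
\label{fig:eye}
\end{figure}

\subsection{Channels}
Let $\eps>0$ be small and rational, and let $b_j,b_j'$ be the centres of $R_j,R_j'$. \emph{Channel} $j$ consists of four eyes, all with $h=j^2$, which lead through the points
\[
\eps b_j,\qquad(j,\eps b_{j,2}),\qquad(j,j),\qquad(\eps b'_{j,1},j),\qquad\eps b_j'
\]
and have the parameters
\[
(i,\sigma,\mu)=(1,+1,\beta^{-\delta_j}),\quad(2,-1,\beta^{\delta_j}),\quad(1,+1,1),\quad(2,-1,1).
\]
For $y\in R_j$, send a ray from $(\eps y,0)$ in the direction $e_3$ through these four eyes. By \eqref{eq:affine} it arrives after twelve reflections at $(\eps f_j(y),0)$, again with direction $e_3$. We call this polygon the \emph{designed path} $\Gamma_j(y)$.

For $m=(j,n)$ with $1\leq n\leq12$, the \emph{mirror} $Z_m$ is the set of $n$th reflection points of the paths $\Gamma_j(y)$, and $Q_m$ is the corresponding polynomial in \eqref{eq:eye}. It has rational coefficients and $\partial_3Q_m=\pm1$. Moreover
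\begin{equation}\label{eq:Zm}
Z_m=\{x:\ Q_m(x)=0,\ (x_1,x_2)\in S_m\},
\end{equation}
where $S_m$ is a closed rational rectangle with sides parallel to the axes. For the middle mirror of an eye, $S_m$ degenerates to a segment. Let $Z=\bigcup_mZ_m$, let $\cB$ be the union of all designed paths, and let $\cN$ be the open $\eps$-neighbourhood of $\cB$.

Write $l\to m$ if $m$ is the mirror following $l$ in a channel, or if $l$ is the last mirror of some channel and $m$ the first mirror of some channel. A \emph{chord} from $l$ to $m\neq l$ is a segment $[x,x']\subset\cN$ with $x\in Z_l$, $x'\in Z_m$ and
\begin{equation}\label{eq:chord}
(x'-x)\cdot\nabla Q_l(x)\geq0,\qquad(x-x')\cdot\nabla Q_m(x')\geq0 .
\end{equation}

\begin{lemma}\label{lem:thin}
One can compute rational numbers $0<\rho<\eps$ for which the construction above is well defined and the following hold.
\begin{enumerate}[(i)]
\item The open $\rho$-neighbourhoods $V_m$ of the $Z_m$ are pairwise disjoint, and $Q_m>0$ on $(\cB\cap V_m)\setminus Z_m$.
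\item For every chord from $l$ to $m$, either $l\to m$ or $m\to l$, and the inequalities \eqref{eq:chord} are strict.
\item The half-line obtained by reflecting such a chord at $x'$ does not meet $Z_m$ again. If it begins with a chord from $m$ to $n$, then $l\to m\to n$ or $n\to m\to l$.
\end{enumerate}
\end{lemma}
\begin{proof}
For given $\eps$ and $\rho$ these are first-order statements about real numbers, and so are decidable \cite{Ta}. We can thus search for $\eps$ and $\rho$, and need only prove that they exist.

As $\eps\to0$, the paths $\Gamma_j(y)$ converge uniformly to a simple closed polygon $\Gamma_j^0$, and each $Z_m$ shrinks to a vertex $v_m$. This polygon consists of four segments parallel to the axis, lying over the corners of $[0,j]^2$ and contained in $|x_3|<(j+1)^2$, and of four V-shaped pieces, lying over the sides of this square and contained in $j^2\leq|x_3|<(j+1)^2$. Hence different polygons meet only on the axis, and the $v_m$ are distinct. The vertices on the axis are those of the first mirrors, where $x_3>0$ and $\partial_3Q_m=-1$, and those of the last mirrors, where $x_3<0$ and $\partial_3Q_m=1$. Adjacent edges of a polygon are not collinear. Therefore a segment contained in $\Gamma^0=\bigcup_j\Gamma_j^0$ lies in a single edge or in the axis.

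(i) We have seen that $Q_m>0$ on the segments of designed paths adjacent to a reflection in $Z_m$, except at the reflection point. The other segments form a compact set, and we claim that it misses $Z_m$ for small $\eps$. This is clear from the limit unless both $v_m$ and the limiting segment lie on the axis. In that case the segment and the mirror either lie on opposite sides of $x_3=0$, or lie over disjoint rectangles $\eps R_j,\eps R_{j'}$, or over disjoint rectangles $\eps R'_j,\eps R'_{j'}$. So (i) holds if $\eps$, and then $\rho$, is small.

(ii), (iii) If one of these failed along a sequence $\eps\to0$, we could assume that the indices are fixed. The chords converge to $[v_l,v_m]\subset\Gamma^0$, which satisfies \eqref{eq:chord}. If this segment is off the axis, it is an edge, and $l,m$ are consecutive in a channel. If it is on the axis, \eqref{eq:chord} forces its lower end to belong to a last mirror and its upper end to a first mirror. Thus $l\to m$ or $m\to l$. Near $v_m$, the segment runs along the incoming edge of the polygon to which $m$ belongs if $l\to m$, and along its outgoing edge if $m\to l$. These two edges are transversal to $\{Q_m=0\}$, distinct, and exchanged by reflection. Transversality gives (ii) for small $\eps$. It also gives the first part of (iii), because $Z_m$ shrinks to a point. The second part follows on applying the same description to the chord from $m$ to $n$.
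\end{proof}

Fix such $\eps$ and $\rho$. After a rational dilation, which we suppress in the notation, $\overline\cN$ lies in the open unit ball.

\subsection{Rays that stay on the mirrors}
A \emph{mirror ray} is a unit speed curve $\gamma:\R\to\cN$ satisfying \eqref{eq:ray}, where $\omega$ is carried by $\gamma^{-1}(Z)$ and $\nu=\nabla Q_m/|\nabla Q_m|$ on $Z_m$, and such that $Q_m\circ\gamma\geq0$ near $\gamma^{-1}(Z_m)$.

\begin{prop}\label{prop:mirror}
Up to translation and reversal of time, the mirror rays are exactly the concatenations of the paths $\Gamma_{j_n}(y^{(n)})$ along bi-infinite orbits.
\end{prop}
\begin{proof}
Such concatenations are mirror rays by Lemma \ref{lem:thin}(i). Conversely, let $\gamma$ be a mirror ray. If it met at most one mirror $Z_m$, then $(\partial_3Q_m)\gamma_3$ would be convex and bounded on $\R$, hence constant. This would force $\omega=0$, and $\gamma$ would be an unbounded line. So $\gamma$ meets two mirrors and contains a chord.

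At the end of this chord $\dot\gamma_-\cdot\nu<0$, by Lemma \ref{lem:thin}(ii). The outgoing velocity is a unit vector $\dot\gamma_+\in\dot\gamma_-+\R\nu$ with $\dot\gamma_+\cdot\nu\geq0$, so it is the reflected one. The curve then runs straight until it meets $Z$ again, as it must since it is bounded. By Lemma \ref{lem:thin}(iii) it meets a different mirror, and we have another chord. The lengths of chords are bounded below, so continuing in both directions we exhaust $\gamma$. By (iii) again, after a possible time reversal, consecutive mirrors always satisfy $l\to m$. Thus $\gamma$ passes through one complete channel after another.

Every segment between two eyes, including the segment between two channels, joins an eye with $i=1$ to an eye with $i=2$. The middle mirrors lie in the focal lines, so by (F) such a segment is parallel to $e_3$. In particular, $\gamma$ enters each channel $j$ along the first segment of some $\Gamma_j(y)$, and it then follows that path.
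\end{proof}

\section{The obstacle}\label{sec:obstacle}
\subsection{The formula}\label{sec:formula}
Write the points of $\R^d$ as $(x,z)$, with $x=(x_1,x_2,x_3,x'')\in\R^{d-1}$ and $z\in\R$. We identify $\R^3$ with $\{x''=0\}$, extend $Q_m$ independently of $x''$, and now take the neighbourhoods $V_m$ and $\cN$ in $\R^{d-1}$. Let $B_r$ denote the open ball of radius $r$ about $0$ in $\R^{d-1}$.

Suppose that $K\subset W$ are semialgebraic sets defined over $\mathbb Q$, with $K$ compact and $W$ open. By \cite{Ta} we can search for a finite cover of $K$ by rational open balls whose closures lie in $W$. If these have centres $a_n$ and radii $r_n$, then $\sum_n\varphi(r_n^2-|x-a_n|^2)$ is positive on $K$ and supported in $W$. In this way we compute nonnegative formulas
\begin{itemize}
\item $g_m$, positive where $\operatorname{dist}(x,Z_m)\leq\rho/2$ and supported in $V_m$;
\item $g_+$, positive on $\{x\in\cB:\operatorname{dist}(x,Z)\geq\rho/2\}$ and supported in $\cN\setminus Z$;
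\item $g_-$, positive on $\overline{B_1}\setminus\cN$ and supported in $B_2\setminus\cB$.
\end{itemize}
Multiply them by a rational number so small that $F=\sum_mg_mQ_m+g_+-g_-$ satisfies $|F|\leq\frac12$. By Lemma \ref{lem:thin}(i),
\begin{equation}\label{eq:F}
F>0\text{ on }\cB\setminus Z,\qquad F<0\text{ on }\overline{B_1}\setminus\cN,\qquad F=g_mQ_m\text{ near }Z_m .
\end{equation}
For $S_m=[s_1,t_1]\times[s_2,t_2]$ let $\vartheta_m(x)=\sum_{i=1}^2\big(\varphi(s_i-x_i)+\varphi(x_i-t_i)\big)$, and put
\[
G=\varphi(4-|x|^2)\prod_m\big(Q_m^2+\vartheta_m+|x''|^2\big),\qquad\psi=|x|^2\varphi(|x|^2-4).
\]
Then $G\geq0$, and by \eqref{eq:Zm} its zero set in $B_2$ is $Z$. The obstacle is defined by
\begin{equation}\label{eq:P}
\begin{gathered}
P_e(x,z)=\Phi(x,z^2),\\
\Phi(x,\tau)=F(x)+\psi(x)+(\tau-1)G(x)+\tau\varphi(|x|^2-1)+(\tau-1)^3 .
\end{gathered}
\end{equation}
We record three properties.
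\begin{enumerate}[(P1)]
\item $\partial_\tau\Phi=G+\varphi(|x|^2-1)+3(\tau-1)^2$ is nonnegative and vanishes exactly on $Z\times\{1\}$.
\item $\Phi(x,0)\leq-\frac12$ on $\overline{B_2}$, and $\Phi(x,0)=\psi(x)-1$ elsewhere. So $\Phi(\cdot,0)$ vanishes exactly on a sphere $|x|=r_0$, where its gradient is a positive multiple of $x$.
\item At each point of $Z_m\times\{\pm1\}$, the function $P_e-g_mQ_m$ vanishes together with its first and second derivatives. This is because $G$ and $\nabla G$ vanish on $Z$.
\end{enumerate}

\begin{lemma}\label{lem:adm}
The formula $P_e$ is admissible.
\end{lemma}
\begin{proof}
For $s\in[0,1]$ let $P^s=(1-s)P_e+s(\psi-1+z^2)$. By (P1) and (P2), the sets $\{P^s\leq0\}$ lie in $|x|\leq r_0$, and so they are uniformly bounded. The derivative $\partial_zP^s$ vanishes only if $z=0$, or if $s=0$ and $(x,z)\in Z\times\{\pm1\}$. At such points of $\{P^s=0\}$ we have $\nabla_xP^s\neq0$, by (P2) and (P3). Thus $0$ is a regular value for every $s$, and the sets $\{P^s\leq0\}$ are ambiently isotopic. For $s=1$ the radial derivative is positive on the boundary, so the set is diffeomorphic to a ball and has connected exterior.
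\end{proof}

\subsection{The trapped rays}
From now on designed paths are placed at height $z=1$. For $|x|\leq1$ we have $P_e(x,1)=F(x)$. By \eqref{eq:F} and (P3), designed paths are therefore rays of $U_e$ which meet the boundary only at their reflection points.

\begin{prop}\label{prop:trapped}
The bounded rays $\R\to\overline\cO$ of $U_e$ are exactly the curves $(\gamma,\pm1)$, where $\gamma$ is a mirror ray.
\end{prop}
\begin{proof}
These curves are rays by Proposition \ref{prop:mirror} and the symmetry $z\mapsto-z$. Let $(x(t),z(t))$ be any bounded ray. Since $\nu=\nabla P_e/|\nabla P_e|$, (P1) gives $z\nu_z\geq0$. By \eqref{eq:ray}, the continuous function $|z(t)|$ is convex wherever it is positive. It is therefore convex on $\R$, and hence constant.

If $z\equiv0$, the ray can touch the boundary only where $\nu=(x/r_0,0)$. Then $\frac{d^2}{dt^2}|x|^2\geq2$, contradicting boundedness. So $z$ is a nonzero constant and $\nu_z\omega=0$. Also $\omega\neq0$, as the ray is not a line. By (P1) it follows that $z=\pm1$ and that $\omega$ is carried by the times at which $x(t)\in Z$.

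Thus $x(t)$ is bounded and is straight away from $Z$. It lies in the convex hull of $Z$, which is contained in $\R^3\cap B_1$. Hence $F(x(t))=P_e(x(t),\pm1)\geq0$, and \eqref{eq:F} shows that $x(t)$ is a mirror ray.
\end{proof}

\begin{remark}[Semialgebraic obstacles]
If $\varphi(t)$ is replaced by $\max(t,0)^{n+1}$, where $n\geq3$, then $U_e$ becomes semialgebraic with $\mathcal C^n$ boundary, and the proofs above are unchanged. So (N) is also undecidable for such obstacles.
\end{remark}

Given a concatenation $\gamma$ of designed paths starting at time $0$, let $J(T)\geq1$ be the supremum over $0\leq t\leq T$ of the norm of the differential, along $\gamma$, of the reflected Hamiltonian flow of $|\xi|$ on $T^*\R^d$.

\begin{lemma}\label{lem:growth}
Along a bi-infinite orbit, $\log J(T)=o(T)$ as $T\to\infty$.
\end{lemma}
\begin{proof}
On the section $x_3=0$ use as coordinates the position and the tangential part $p$ of the unit velocity, both in $\R^{d-1}$. The differential of the passage through channel $j$ depends on the boundary only through its normals and second fundamental forms at the reflection points. By (P3) it can be computed for the cylinders $\{Q_m=0\}\subset\R^d$. These send $p=0$ to $p=0$, and act on positions with linear part $A_j=\diag(\beta^{-\delta_j},\beta^{\delta_j},1,\dots,1)$. Being symplectic, the differential has the form
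\[
\begin{pmatrix}A_j&B\\0&A_j^{-1}\end{pmatrix},
\]
and $B$ is bounded uniformly over the compact family of designed paths.

Let $D(n)$ be the largest absolute displacement of the head in at most $n$ consecutive steps of the orbit. A product of $n$ consecutive matrices has norm at most $Cn\beta^{2D(n)}$, and $D(n)=o(n)$ by Lemma \ref{lem:speed}. The flow direction and the radial direction in $\xi$ are fixed by the differential of the flow, which also preserves their symplectic complement. They thus contribute no growth. Since $n$ passages take a time comparable to $n$, the claim follows.
\end{proof}

\section{From rays to waves}\label{sec:waves}
In this section $x$ denotes a point of $\R^d$, and norms of functions are $L^2$ norms unless indicated otherwise. We need the Gaussian beams of \cite{Ra}, with the dependence on time made explicit.

\begin{lemma}\label{lem:beam}
Let $\cO$ be a smooth domain in which all designed paths are rays, meeting $\partial\cO$ only at their reflection points. There are $C,p>0$ with the following property. Let $\gamma:[0,T]\to\overline\cO$ be a concatenation of designed paths, let $\lambda\geq1$, and put $\eta=C\lambda^{-1/2}(1+T)J(T)^p$. Then the Dirichlet wave equation has a solution $w$, with smooth Cauchy data that are supported near $\gamma(0)$ and independent of $T$, such that:
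\begin{enumerate}[(i)]
\item as $\lambda\to\infty$, $\|\nabla_{t,x}w(0)\|^2\to2$ and, for $n=0,1$ and $s\geq0$,
\[
\|\partial_t^nw(0)\|_{H^{s+1-n}}=O(\lambda^s),\qquad\|(\Delta+\lambda^2)\partial_t^nw(0)\|=O(\lambda^{n+1/2});
\]
\item $\|\min(1,|x-\gamma(t)|)\,\partial_tw(t)\|\leq\eta$ for $0\leq t\leq T$;
\item $\|\partial_tw(t)\|\geq1-\eta$ for $t=T$, and for $t$ in a subset of $[0,T]$ of measure at least $T/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $J=J(T)$. The constants $c,C,p$ may change from line to line. They are uniform because designed paths form a compact family with transversal reflections. To a segment of $\gamma$ with direction $\xi$, prolonged slightly as a straight line, we attach
\[
u=\lambda^{d/4-1}a(t)e^{\ii\lambda\Psi}\zeta(y),\qquad\Psi=\xi\cdot y+\tfrac12M(t)y\cdot y,\qquad y=x-\gamma(t).
\]
Here $\zeta$ is a fixed smooth function of small support, equal to $1$ near $0$. With $\Pi=I-\xi\xi^T$, we require
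\[
\dot M=-M\Pi M,\qquad\dot a=-\tfrac12\tr(\Pi M)\,a,\qquad M(0)=\ii I,\qquad a(0)=\pi^{-d/4}.
\]
At a reflection, $a$ changes sign and the new $M$ is chosen so that the two phases agree on $\R\times\partial\cO$ to second order. Each beam is discarded once its support has crossed the boundary. From now on $u$ denotes the sum of these beams.

The graph of $M$ is transported by the differential of the reflected flow \cite{Ra}. That is, $M=VW^{-1}$, where $(W,V)$ is the image of $(I,\ii I)$ under this differential, and $|a|^2=\pi^{-d/2}|\det W|^{-1}$. Symplecticity gives $W^*V-V^*W=2\ii I$, whence $\im M=(WW^*)^{-1}$ and $\|W^{-1}\|\leq\|V\|$. Therefore
\[
\|M\|\leq CJ^2,\qquad\im M\geq cJ^{-2},\qquad\pi^{d/2}|a|^2=(\det\im M)^{1/2}.
\]
By the differential equations, $a$, $M$ and their first three derivatives are $O(J^p)$.

The eikonal equation holds up to $O(J^p|y|^3)$ and the transport equation up to $O(J^p|y|)$. So each beam satisfies
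\[
|(\partial_t^2-\Delta)u|\leq CJ^p\lambda^{d/4}\big(\lambda|y|^3+|y|+\lambda^{-1}\big)e^{-c\lambda|y|^2/J^2},
\]
and the $L^2$ norm of the right-hand side is at most $CJ^p\lambda^{-1/2}$. On $\R\times\partial\cO$, let $r$ be the distance to a given reflection event. Transversality gives $|y|\geq cr$ for both beams involved. Their phases differ by $O(J^pr^3)$, the tangential derivatives of the phases differ by $O(J^pr^2)$, and the amplitudes sum to $O(J^pr)$. The trace of $u$ and its first derivatives thus obey the last bound with $r$ in place of $|y|$. As $\R\times\partial\cO$ has dimension $d$, each reflection contributes a trace of $H^1$ norm at most $CJ^p\lambda^{-1/2}$.

Let $w$ be the Dirichlet solution with the Cauchy data of $u$. A wave which starts from rest, and has a boundary value $g$ supported in a time interval of bounded length, has energy norm at most $C\|g\|_{H^1}$ on that interval \cite[Th.~2.1]{LLT}. Its energy is conserved afterwards. There are at most $C(1+T)$ reflections, so together with Duhamel's formula this gives
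\[
\sup_{0\leq t\leq T}\|\nabla_{t,x}(w-u)(t)\|\leq C\lambda^{-1/2}(1+T)J^p .
\]
It remains to check (i)--(iii) for $u$, and these are Gaussian integrals. For (ii), note that on the support of a beam in $\cO$ the distance to the reflected ray at time $t$ is at most $C|y|$, by transversality. For (iii), note that $\|\partial_tu(t)\|=1+O(J^p\lambda^{-1/2})$ whenever the support of $u(t)$ avoids the boundary. If $\zeta$ has small enough support, this is the case at the ends of each designed path and along at least half of it.
\end{proof}

\begin{prop}\label{prop:lower}
Let $\chi$ be a cutoff for $U_e$ and $m(\lambda)=\sup_{\lambda/2\leq k\leq2\lambda}k\|\chi R(k)\chi\|$. Let $\gamma$ be a concatenation of designed paths, and let $T=T(\lambda)$ be a time at which one of them ends. If $\lambda^{-1/2}(1+T)J(T)^p\to0$, then $m(\lambda)\geq T/20$ for large $\lambda$.
\end{prop}
\begin{proof}
Between cutoffs, the spectral measure of $\sqrt H$ has density $\frac{2k}\pi\im(\chi R(k)\chi)$. Kato's inequality \cite{Ka} therefore gives
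\[
\int_\R\|\chi e^{\pm\ii t\sqrt H}f\|^2\,dt\leq4m(\lambda)\|f\|^2\qquad\text{if }f=1_{[\lambda/2,2\lambda]}(\sqrt H)f .
\]
Take $w$ from Lemma \ref{lem:beam} and write $\partial_tw=e^{\ii t\sqrt H}f_++e^{-\ii t\sqrt H}f_-$, where $f_\pm=\frac12(\partial_tw(0)\pm\ii\sqrt Hw(0))$. By (i), $\|f_+\|^2+\|f_-\|^2\to1$. For $k\geq0$ outside $[\lambda/2,2\lambda]$ we have $|k^2-\lambda^2|\geq\lambda(k+\lambda)/2$. So, by (i) again, the parts of $f_\pm$ outside this spectral interval are $O(\lambda^{-1/2})$.

The ray lies in the convex hull of $\overline{U_e}$, so (ii) gives $\|(1-\chi)\partial_tw(t)\|=O(\eta)$. With (iii) we obtain
\[
(1-o(1))\sqrt{T/2}\leq\Big(\int_0^T\|\chi\partial_tw\|^2dt\Big)^{1/2}\leq(1+o(1))\sqrt{8m(\lambda)}+C\sqrt{T/\lambda}.
\]
Hence $m(\lambda)\geq(1-o(1))T/16$.
\end{proof}

The last ingredient is a standard interpolation argument (cf.\ \cite{Bu}).

\begin{lemma}\label{lem:log}
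If \textup{(G)} holds, then $\|\chi R(\lambda)\chi\|=O(\lambda^{-1}\log\lambda)$ as $\lambda\to+\infty$.
\end{lemma}
\begin{proof}
Suppose that the bound in (G) is $O(|k|^n)$, $n\geq0$, and let $L=\alpha^{-1}(n+1)\log\lambda$. Consider
\[
\chi R(k)\chi\;e^{-(k-\lambda)^2-\ii L(k-\lambda)}\qquad\text{for}\quad|\re k-\lambda|\leq\lambda/2,\quad-\alpha\leq\im k\leq1/\log\lambda .
\]
On the top side the exponential is bounded and $\|R(k)\|\leq|\im k^2|^{-1}\leq\lambda^{-1}\log\lambda$. On the other three sides the function is $O(\lambda^{-1})$. Now apply the maximum principle at $k=\lambda$.
\end{proof}

\section{Undecidability}\label{sec:proofs}
\subsection{Proof of Theorem \ref{th:main}}
Every step leading from $e$ to \eqref{eq:P} is effective, and $P_e$ is admissible by Lemma \ref{lem:adm}. By Lemma \ref{lem:speed} and Propositions \ref{prop:mirror} and \ref{prop:trapped}, $U_e$ has no periodic ray, and it is nontrapping if and only if $e$ halts. Together with \eqref{eq:classical} this proves (a).

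Suppose that $e$ does not halt, and let $\gamma$ be the ray associated with a bi-infinite orbit. Fix $K>0$ and let $T$ be the first time after $K\log\lambda$ at which a designed path ends. Then $T=K\log\lambda+O(1)$, and Lemma \ref{lem:growth} gives $J(T)=\lambda^{o(1)}$. Hence $\eta\to0$ in Lemma \ref{lem:beam}, however large $K$ is.

Proposition \ref{prop:lower} now gives $m(\lambda)\geq(K/20)\log\lambda$ for large $\lambda$. As $K$ is arbitrary, \eqref{eq:superlog} follows. So (R) fails, and (G) fails by Lemma \ref{lem:log}.

Finally, let $B$ be an open ball containing $\overline{U_e}$ and the supports of the Cauchy data. Lemma \ref{lem:beam} gives $\|\partial_tw(T)\|_{L^2(B\cap\cO)}\geq1-o(1)$, whereas (D) would bound this quantity by $C\lambda^{s-\kappa K}$. Taking $K>s/\kappa$ shows that (D) fails. This proves (b). The last assertion follows from the undecidability of the halting problem.\qed

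\subsection{Proof of Corollary \ref{cor:bound}}
Suppose that $b$ exists. Given $e$, compute the length $n$ of $P_e$ and a rational lower bound $\ell>0$ for the lengths of designed paths. A run of $\M_e$ with $S$ steps gives a concatenation of length at least $S\ell$. Proposition \ref{prop:lower}, with $T$ fixed, then gives $c(U_e)\geq S\ell/20$. So if $e$ halts, no run has more than $20b(n)/\ell$ steps, while if $e$ does not halt there are runs of every length. Whether there is a run of a given length can be checked by inspecting finitely many finite tapes. This would decide the halting problem.\qed

\subsection{Proof of Theorem \ref{th:damped}}
Construct $g_m$, $g_-$ and $\vartheta_m$ as in Section \ref{sec:formula}, but on $\R^3$. For rational $\theta>0$ let
\[
\tilde Q_m=Q_m(Q_m+\theta)+\vartheta_m,\qquad K_m=\{\tilde Q_m\leq0\}.
\]
At a critical point of $\tilde Q_m$ we have $Q_m=-\theta/2$ and $\nabla\vartheta_m=0$, hence $\vartheta_m=0$ and $\tilde Q_m<0$. So $\partial K_m$ is smooth. The set $K_m$ lies between two graphs over the topological disc $\{\vartheta_m\leq\theta^2/4\}\subset\R^2$, which meet over its boundary, so it is a topological ball. On $K_m$ we have $-\theta\leq Q_m\leq0$, with $Q_m=0$ exactly on $Z_m$. Using the explicit form of $\vartheta_m$, we compute $\theta$ so small that each $K_m$ lies within distance $\rho/2$ of $Z_m$. Put
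\[
\tilde P_e=(1-|x|^2)\prod_m\tilde Q_m,\qquad a_e=g_-+\sum_mg_m\,\varphi(-Q_m).
\]
Then $D_e=B_1\setminus\bigcup_mK_m$ is smooth and connected. On $Z_m$ we have $\nabla\tilde Q_m=\theta\nabla Q_m$. By Lemma \ref{lem:thin}(i), the designed paths are rays in $D_e$ which meet the boundary only at their reflection points, and $a_e=0$ on them.

Conversely, a ray contained in $\{a_e=0\}$ lies in $\cN$ and satisfies $Q_m\geq0$ near $K_m$. It therefore meets the boundary only in $Z$ and, if defined on all of $\R$, is a mirror ray. By Proposition \ref{prop:mirror} and Lemma \ref{lem:speed}, such a ray exists if and only if $e$ does not halt.

If $e$ halts, then by compactness every ray meets $\{a_e>0\}$ within a fixed time. This is the geometric control condition, and it implies uniform exponential decay \cite{BLR,Le}. (This implication rests on \cite{MS} and does not need rays to be determined by their initial data, since all rays are controlled.)

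If $e$ does not halt, apply Lemma \ref{lem:beam} in $D_e$ with a fixed, arbitrarily large $T$. Since $a_e$ vanishes on the ray, (ii) gives $\sup_{t\leq T}\|a_e\partial_tw(t)\|\to0$ as $\lambda\to\infty$. By Duhamel's formula, the solution of \eqref{eq:damped} with the same Cauchy data differs from $w$ by $o(1)$ in energy norm on $[0,T]$. The energy of $w$ is conserved and tends to $2$. Hence the semigroup of \eqref{eq:damped} has norm $1$ at arbitrarily large times, and there is no uniform decay.\qed

\begin{thebibliography}{99}
\bibitem{BLR} C.~Bardos, G.~Lebeau and J.~Rauch. Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary. \emph{SIAM J. Control Optim.} 30 (1992).
\bibitem{BCHNS} J.~Ben-Artzi, M.~J. Colbrook, A.~C. Hansen, O.~Nevanlinna and M.~Seidel. Computing spectra -- on the Solvability Complexity Index hierarchy and towers of algorithms. arXiv:1508.03280.
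\bibitem{BMR} J.~Ben-Artzi, M.~Marletta and F.~R\"osler. Computing the sound of the sea in a seashell. \emph{Found. Comput. Math.} 22 (2022).
\bibitem{BMR2} J.~Ben-Artzi, M.~Marletta and F.~R\"osler. Computing scattering resonances. \emph{J. Eur. Math. Soc.} 25 (2023).
\bibitem{BBKPT} V.~D. Blondel, O.~Bournez, P.~Koiran, C.~H. Papadimitriou and J.~N. Tsitsiklis. Deciding stability and mortality of piecewise affine dynamical systems. \emph{Theoret. Comput. Sci.} 255 (2001).
\bibitem{BBR} J.-F. Bony, N.~Burq and T.~Ramond. Minoration de la r\'esolvante dans le cas captif. \emph{C. R. Math. Acad. Sci. Paris} 348 (2010).
\bibitem{Bu} N.~Burq. Smoothing effect for Schr\"odinger boundary value problems. \emph{Duke Math. J.} 123 (2004).
\bibitem{CSGS} S.~N. Chandler-Wilde, E.~A. Spence, A.~Gibbs and V.~P. Smyshlyaev. High-frequency bounds for the Helmholtz equation under parabolic trapping and applications in numerical analysis. \emph{SIAM J. Math. Anal.} 52 (2020).
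\bibitem{CH} M.~J. Colbrook and A.~C. Hansen. The foundations of spectral computations via the Solvability Complexity Index hierarchy. \emph{J. Eur. Math. Soc.} 25 (2023).
\bibitem{CPW} T.~S. Cubitt, D.~P\'erez-Garc\'ia and M.~M. Wolf. Undecidability of the spectral gap. \emph{Nature} 528 (2015).
\bibitem{DZ} S.~Dyatlov and M.~Zworski. \emph{Mathematical Theory of Scattering Resonances}. Amer. Math. Soc., 2019.
\bibitem{GSW} J.~Galkowski, E.~A. Spence and J.~Wunsch. Optimal constants in nontrapping resolvent estimates and applications in numerical analysis. \emph{Pure Appl. Anal.} 2 (2020).
\bibitem{Ha} A.~C. Hansen. On the Solvability Complexity Index, the $n$-pseudospectrum and approximations of spectra of operators. \emph{J. Amer. Math. Soc.} 24 (2011).
\bibitem{Hoo} P.~K. Hooper. The undecidability of the Turing machine immortality problem. \emph{J. Symbolic Logic} 31 (1966).
\bibitem{Ho} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators III}. Springer, 1985.
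\bibitem{Ik} M.~Ikawa. Decay of solutions of the wave equation in the exterior of several convex bodies. \emph{Ann. Inst. Fourier} 38 (1988).
\bibitem{Je} E.~Jeandel. Computability of the entropy of one-tape Turing machines. In \emph{STACS 2014}, LIPIcs 25.
\bibitem{KO} J.~Kari and N.~Ollinger. Periodicity and immortality in reversible computing. In \emph{MFCS 2008}, Lecture Notes in Comput. Sci. 5162, Springer.
\bibitem{Ka} T.~Kato. Wave operators and similarity for some non-selfadjoint operators. \emph{Math. Ann.} 162 (1966).
\bibitem{LLT} I.~Lasiecka, J.-L. Lions and R.~Triggiani. Non homogeneous boundary value problems for second order hyperbolic operators. \emph{J. Math. Pures Appl.} 65 (1986).
\bibitem{LP} P.~D. Lax and R.~S. Phillips. \emph{Scattering Theory}. Academic Press, revised edition, 1989.
\bibitem{Le} G.~Lebeau. \'Equation des ondes amorties. In \emph{Algebraic and Geometric Methods in Mathematical Physics}. Kluwer, 1996.
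\bibitem{MS} R.~B. Melrose and J.~Sj\"ostrand. Singularities of boundary value problems I, II. \emph{Comm. Pure Appl. Math.} 31 (1978) and 35 (1982).
\bibitem{MR} E.~Miranda and I.~Ramos. Two-dimensional billiards are Turing complete. arXiv:2512.19156.
\bibitem{Mo} C.~Moore. Unpredictability and undecidability in dynamical systems. \emph{Phys. Rev. Lett.} 64 (1990).
\bibitem{Ra} J.~Ralston. Gaussian beams and the propagation of singularities. In \emph{Studies in Partial Differential Equations}, MAA Stud. Math. 23, 1982.
\bibitem{RTY} J.~H. Reif, J.~D. Tygar and A.~Yoshida. Computability and complexity of ray tracing. \emph{Discrete Comput. Geom.} 11 (1994).
\bibitem{RS} F.~R\"osler and A.~Stepanenko. Computing scattering resonances of rough obstacles. Preprint, 2024.
\bibitem{Ta} A.~Tarski. \emph{A Decision Method for Elementary Algebra and Geometry}. Univ. of California Press, 1951.
\bibitem{Vac} L.~Vacossin. Spectral gap for obstacle scattering in dimension 2. \emph{Anal. PDE} 17 (2024).
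\bibitem{Vai} B.~R. Vainberg. \emph{Asymptotic Methods in Equations of Mathematical Physics}. Gordon and Breach, 1989.
\end{thebibliography}

\end{document}
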